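\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\toba}{\mathfrak{B}}
\newcommand{\teta}{\tilde{\eta}}
\newcommand{\dm}{\mathbb{D}_m}
\newcommand{\s}{\mathbb{S}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sg}{\operatorname{sg}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Cocycles from anticommuting functionals]
{Cocycle deformations over non-abelian groups from anticommuting functionals}
\author{Claude}
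\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia and Mastnak showed that explicit exponential $2$-cocycles produce all
finite dimensional pointed Hopf algebras over $\dm$, $m=4t\geq 12$, and over
$\s_3$, as well as certain families over $\s_4$. We give a short proof that treats
all these cases together. The cocycle identity comes from a single computation in
degree two, and the deformed algebras are identified without knowing their
dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, the ground field $\kk$ is algebraically closed and has characteristic
zero. The lifting method of Andruskiewitsch and Schneider \cite{AS} describes
pointed Hopf algebras over a group $G$ by deforming the relations of a bosonization
$\toba(V)\#\kk G$ of a Nichols algebra. It has led to complete lists of the finite
dimensional ones over $\s_3$ \cite{AHS}, over $\s_4$ \cite{GG} and over the dihedral
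groups $\dm$ with $m=4t\geq 12$ \cite{FG}.

One then wants multiplicative $2$-cocycles that carry out these deformations. Over
the symmetric groups their existence was proved in \cite{GIM} by means of module
categories. A general strategy based on cleft objects is given in \cite{AAGMV}, and
it was used in \cite{GS} to compute the cocycles over $\s_3$ on a basis. Garc\'ia
and Mastnak \cite{GaM} found cocycles in the closed form $\sigma=e^{\teta}$, where
$\eta$ is an invariant bilinear form on $V$. Their cocycles give all the liftings
over $\dm$ and $\s_3$, and some families over larger symmetric groups.

In this note we give a simpler proof of the main theorems of \cite{GaM}, with the
same cocycles and the same parameters. Their two theorems on dihedral groups are
Theorem \ref{thm:dihedral} below, and their theorem on symmetric groups is Theorem
\ref{thm:symmetric}. Remark \ref{rmk:six} explains how the latter has to be read
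for $\s_n$ with $n\geq 6$.

The proof in \cite{GaM} starts from a commutation criterion of Grunenfelder and
Mastnak \cite{GrM} and translates it into two braid identities on $V^{\ot 4}$. These
are verified by one argument for symmetric braidings and by another for racks. The
deformations are then recognized from the known dimensions of the liftings. We
observe instead that every form $\eta$ in question is built from \emph{odd}
functionals on $V$, namely those on which the support of $V$ acts by $-1$. Over
$\dm$ all functionals are odd, and over $\s_n$ the sum of the coordinates is odd. Odd
functionals give anticommuting elements of a convolution algebra (Lemma
\ref{lem:anticommute}), and the cocycle identity reduces to the rule $e^ue^v=e^{u+v}$
for commuting $u,v$. No identity on $V^{\ot4}$, cleft object or basis of a Nichols
algebra is needed, and the dimensions of the liftings come out as a consequence.

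Several ideas used here are older. Exponentiating additive cocycles goes back to
Sweedler \cite{Sw}. The commutativity of even elements of an exterior algebra is what
underlies the exponential twists of supergroup algebras in \cite{AEG}, the
construction closest to ours; see \cite{BC,C} for the related lazy cocycles. Over
abelian groups, commutation of elementary cocycles is checked on monomials in
\cite{ABM}. The functionals \eqref{eq:fi} imitate the Jordan--Wigner construction.
Lemma \ref{lem:presentation} combines a product formula from \cite{GaM}, which we
reprove, with a standard filtration argument; compare \cite{Ma}. Our contribution is
to notice that the exterior algebra argument needs a condition only on $\eta$, not on
the braiding, and that it can be run directly on the bosonization.

Section \ref{sec:prelim} sets up notation and Section \ref{sec:cocycles} contains the
general argument. Sections \ref{sec:dihedral} and \ref{sec:symmetric} recall the
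algebras over $\dm$ and $\s_n$ and read off their parameters.

\section{Preliminaries}\label{sec:prelim}

\subsection{Yetter-Drinfeld modules and bosonizations}\label{subsec:setting}
Let $G$ be a group and $V$ a finite dimensional Yetter-Drinfeld module over $\kk G$.
Thus $V$ is a $G$-graded $G$-module, and the degree $g_x\in G$ of a nonzero
homogeneous $x\in V$ satisfies $g_{h\cdot x}=hg_xh^{-1}$ for $h\in G$. The elements
$g_x$ form the \emph{support} of $V$, and the braiding is
$c(x\ot y)=g_x\cdot y\ot x$. The Hopf algebra $T(V)\#\kk G$ is generated by $\kk G$
and $V$, with
\[
gx=(g\cdot x)g,\qquad \Delta(g)=g\ot g,\qquad \Delta(x)=x\ot 1+g_x\ot x .
\]
It is graded, with $G$ in degree $0$ and $V$ in degree $1$.

We denote by $A=\bigoplus_{k\geq0}A_k$ any quotient of $T(V)\#\kk G$ by a graded Hopf
ideal lying in degrees $\geq 2$, so that $A_0=\kk G$ and $A_1=V\ot\kk G$. The main
example is $\toba(V)\#\kk G$. If $c$ is minus the flip, then
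$\toba(V)=\bigwedge V$. See \cite{AS} for these facts.

\subsection{Cocycles and exponentials}
Write $m_A$ for the multiplication of $A$ and $*$ for convolution. A
\emph{multiplicative $2$-cocycle} is a convolution invertible
$\sigma\in(A\ot A)^*$ with $\sigma(1,-)=\eps=\sigma(-,1)$ and
\begin{equation}\label{eq:cocycle}
(\eps\ot\sigma)*\sigma(\id\ot m_A)=(\sigma\ot\eps)*\sigma(m_A\ot\id).
\end{equation}
By \cite[Thm. 1.6]{D}, the coalgebra $A$ is then a Hopf algebra $A_\sigma$ under the
product
\[
a\cdot_\sigma b=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)}).
\]

If $C$ is a graded coalgebra and $u\in C^*$ vanishes on $C_0$, the series
$e^u=\sum_k u^{*k}/k!$ is finite in each degree. We have $e^u*e^v=e^{u+v}$ if $u$ and
$v$ commute, and $e^u\circ\pi=e^{u\circ\pi}$ if $\pi$ is a map of graded coalgebras.

\section{Cocycles on bosonizations from odd functionals}\label{sec:cocycles}

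Call $f\in V^*$ \emph{odd} if $f(g\cdot y)=-f(y)$ for all $y\in V$ and all $g$ in the
support of $V$. Let $U\subseteq V^*$ be the space of odd functionals. As in
\cite{GaM}, extend a bilinear form $\eta$ on $V$ to $\teta\in(A\ot A)^*$ by
\[
\teta(xg,yh)=\eta(x,g\cdot y)\quad(x,y\in V,\ g,h\in G),\qquad
\teta(A_k\ot A_l)=0\ \text{ for }(k,l)\neq(1,1).
\]

\subsection{Anticommuting functionals on $A^{\ot3}$}
A \emph{word} is an expression $w=w_1\ot w_2\ot w_3$ in which each $w_i$ is written
as a product of elements of $G$ and nonzero homogeneous elements of $V$. The latter
are the \emph{letters} of $w$. The words with $k$ letters span the part of degree $k$
of $A^{\ot 3}$. For a letter $x$ of $w$ put $\bar x=g\cdot x$, where $g$ is the
ordered product of all group elements to the left of $x$ in $w$, tensor signs being
ignored.

For $f\in U$ define $f_1,f_2,f_3\in(A^{\ot3})^*$ by
\begin{equation}\label{eq:fi}
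\begin{gathered}
f_1(xg\ot g'\ot g'')=f(x),\qquad f_2(g\ot xg'\ot g'')=f(g\cdot x),\\
f_3(g\ot g'\ot xg'')=f(gg'\cdot x),
\end{gathered}
\end{equation}
each $f_i$ being zero on the remaining components $A_a\ot A_b\ot A_c$. Equivalently,
$f_i(w)=f(\bar x)$ if $w$ has just one letter $x$ and it lies in $w_i$, and $f_i(w)=0$
for all other words.

\begin{lemma}\label{lem:anticommute}
If $f,f'\in U$ and $1\leq i,j\leq3$, then $f_i*f'_j=-f'_j*f_i$.
\end{lemma}

\begin{proof}
Both sides vanish outside degree $2$. Let $w=w(x,y)$ be a word with two letters, $x$
to the left of $y$, lying in $w_k$ and $w_l$ respectively. The component of
$\Delta(w)$ of bidegree $(1,1)$ is
\[
w(x,g_y)\ot w(1,y)+w(g_x,y)\ot w(x,1).
\]
Replacing $y$ by $g_y$ or by $1$ does not change $\bar x$, and replacing $x$ by $1$
does not change $\bar y$. Replacing $x$ by $g_x$ changes $\bar y$ into
$g_{\bar x}\cdot\bar y$. As $f$ is odd,
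\begin{equation}\label{eq:key}
(f_i*f'_j)(w)=\delta_{ik}\delta_{jl}\,f(\bar x)f'(\bar y)
-\delta_{il}\delta_{jk}\,f(\bar y)f'(\bar x).
\end{equation}
This changes sign when $(f,i)$ and $(f',j)$ are interchanged.
\end{proof}

\begin{theorem}\label{thm:cocycle}
If $\eta\in U\ot U$ is $G$-invariant, then $\sigma=e^{\teta}$ is a multiplicative
$2$-cocycle on $A$.
\end{theorem}

\begin{proof}
The inverse of $\sigma$ is $e^{-\teta}$, and $\sigma(1,-)=\eps=\sigma(-,1)$ because
$\teta^{*k}$ vanishes outside $A_k\ot A_k$. Write $\eta=\sum f\ot f'$ with
$f,f'\in U$, and put $\eta_{ij}=\sum f_i*f'_j$ for $i<j$. The elements
$\eta_{12},\eta_{13},\eta_{23}$ are quadratic in anticommuting elements, so they
commute.

For $w$ as in \eqref{eq:key} we have $k\leq l$, so the second term there vanishes when
$i<j$. Hence $\eta_{ij}(w)=\delta_{ik}\delta_{jl}\,\eta(\bar x,\bar y)$. Likewise, by
its definition, $\teta$ takes the value $\eta(\bar x,\bar y)$ on a word $w_1\ot w_2$
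with one letter in each factor, and is zero on the other words. Since $m_A$ just
erases a tensor sign,
\begin{align*}
\eps\ot\teta&=\eta_{23}, & \teta(\id\ot m_A)&=\eta_{12}+\eta_{13},\\
\teta\ot\eps&=\eta_{12}, & \teta(m_A\ot\id)&=\eta_{13}+\eta_{23}.
\end{align*}
The first equality uses the invariance of $\eta$, because $\eps$ deletes a group
element standing to the left of both letters. The four maps
$A^{\ot3}\to A^{\ot2}$ composed here with $\teta$ are maps of graded coalgebras.
Therefore both sides of \eqref{eq:cocycle} equal
$e^{\eta_{12}+\eta_{13}+\eta_{23}}$.
\end{proof}

\subsection{Deformation of quadratic relations}

\begin{lemma}\label{lem:presentation}
Let $\eta$ and $\sigma$ be as in Theorem \ref{thm:cocycle}. Suppose that
$A=(T(V)\#\kk G)/(\mR)$, where each $r\in\mR$ is an element of $V\ot V$, homogeneous
of some degree $g_r\in G$. Then the identity on $G$ and $V$ induces an isomorphism of
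algebras
\[
E:=(T(V)\#\kk G)\big/\big(r-\eta(r)(1-g_r):r\in\mR\big)\longrightarrow A_\sigma .
\]
It is an isomorphism of Hopf algebras for the comultiplication of $E$ given on
generators as in Subsection \ref{subsec:setting}.
\end{lemma}

\begin{proof}
Recall that $\teta^{*k}$ vanishes outside $A_k\ot A_k$. So for $a\in A_i$ and
$b\in A_j$ the product $a\cdot_\sigma b$ is $ab$ plus terms of lower degree, and it
equals $ab$ if $i=0$ or $j=0$. In particular $A_\sigma$ is a filtered algebra with
$\gr A_\sigma=A$. For homogeneous $x,y\in V$, the formula
$(\Delta\ot\id)\Delta(x)=x\ot1\ot1+g_x\ot x\ot1+g_x\ot g_x\ot x$ gives
\[
x\cdot_\sigma y=\sigma(x,y)+xy+g_xg_y\,\sigma^{-1}(x,y)=xy+\eta(x,y)(1-g_xg_y).
\]
Thus the relations of $E$ hold in $A_\sigma$, and we get an algebra map
$\varphi\colon E\to A_\sigma$.

Filter $E$ by placing $G$ in degree $0$ and $V$ in degree $1$. Every $r\in\mR$
vanishes in $\gr E$, so there is a surjection $A\to\gr E$. Its composite with
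$\gr\varphi\colon\gr E\to A$ fixes the generators, hence is the identity. It follows
that $\gr\varphi$ is bijective, and so is $\varphi$. The last assertion holds because
$A_\sigma=A$ as coalgebras.
\end{proof}

\section{On liftings over dihedral groups}\label{sec:dihedral}

Let $m=4t\geq12$ and $n=m/2$, let $\omega$ be a primitive $m$-th root of unity, and
let $G=\dm=\langle g,h\mid g^2=h^m=1,\ ghg=h^{-1}\rangle$.

\subsection{Yetter-Drinfeld modules over $\dm$}
A finite sequence of pairs of integers $(p_i,q_i)$ defines a Yetter-Drinfeld module
with basis $y_1^{(i)},y_2^{(i)}$. These two vectors have degrees $h^{p_i}$ and
$h^{-p_i}$, they are interchanged by $g$, and
\[
h\cdot y_1^{(i)}=\omega^{q_i}y_1^{(i)},\qquad h\cdot y_2^{(i)}=\omega^{-q_i}y_2^{(i)}.
\]
The following sequences occur in \cite{FG,GaM}. We write $i\in I$ when $i$ indexes an
entry of $I$.
\begin{itemize}
\item $\mathcal I$ consists of the sequences $I$ with $1\leq p_i<n$, $1\leq q_i<m$,
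$\omega^{p_iq_i}=-1$ and $\omega^{p_iq_j+p_jq_i}=1$ for all $i,j\in I$.
\item $\mathcal L$ consists of the sequences $L$ of odd integers $\ell$ with
$1\leq\ell<n$. We regard the entry $\ell$ as the pair $(n,\ell)$.
\item $\mathcal K$ consists of the concatenations $(I,L)$, with $I\in\mathcal I$ and
$L\in\mathcal L$, such that $q_i$ is odd and $\omega^{p_iq_j}=-1$ for all $i\in I$,
$j\in L$.
\end{itemize}
The corresponding modules are denoted by $M_I$, $M_L$ and $M_{I,L}$. Their Nichols
algebras were found in \cite{FG}; we include an argument for completeness.

\begin{lemma}\label{lem:minus}
If $V$ is $M_I$, $M_L$ or $M_{I,L}$, then every element of the support acts on $V$ by
$-1$. Consequently $U=V^*$ and $\toba(V)=\bigwedge V$.
\end{lemma}

\begin{proof}
We must show that $\omega^{p_iq_j}=-1$, that is, that $p_iq_j/n$ is an odd integer,
for all $i,j$. If $i\in L$, then $p_i=n$ and $q_j$ is odd. If $i\in I$ and $j\in L$,
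this is assumed. If $i,j\in I$, the rational numbers $p_iq_j/n$ and $p_jq_i/n$ have
integral sum, and their product $(p_iq_i/n)(p_jq_j/n)$ is an odd integer. They are
thus roots of a monic integral polynomial, hence integers, and both are odd.
\end{proof}

\subsection{The pointed Hopf algebras over $\dm$}
Let $V=M_I$ or $M_{I,L}$. Call a pair of matrices $(\lambda_{ij})$, $(\gamma_{ij})$
over $\kk$, indexed by the entries of the sequence, \emph{admissible} if
\[
\lambda_{ij}=0\ \text{ unless } q_i+q_j=m,\qquad
\gamma_{ij}=0\ \text{ unless } q_i=q_j .
\]
A \emph{lifting datum} is an admissible pair of symmetric matrices.

\begin{definition}\label{def:dihedral}
The algebra attached to a lifting datum is the quotient of $T(V)\#\kk\dm$ by the
relations
\begin{equation}\label{eq:dihedral}
\begin{aligned}
y_1^{(i)}y_1^{(j)}+y_1^{(j)}y_1^{(i)}&=\lambda_{ij}(1-h^{p_i+p_j}),\\
y_1^{(i)}y_2^{(j)}+y_2^{(j)}y_1^{(i)}&=\gamma_{ij}(1-h^{p_i-p_j}),
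\end{aligned}
\end{equation}
for all $i,j$. For $V=M_I$ it is called $A_I(\lambda,\gamma)$. For $V=M_{I,L}$ it is
called $B_{I,L}(\lambda,\gamma,\theta,\mu)$, where $\lambda,\gamma$ stand for the
$I\times I$ blocks of the two matrices and $\theta,\mu$ for their $I\times L$ blocks.
\end{definition}

These are the algebras of \cite{FG,GaM}, where $y_r^{(i)}$ is named $a_r^{(p_i,q_i)}$
for $i\in I$ and $b_r^{(q_i)}$ for $i\in L$. Admissibility absorbs the Kronecker
symbols used there. To compare with the longer list of relations given there for
$B_{I,L}$, note three things. For $i,j\in L$ the right sides of \eqref{eq:dihedral}
vanish, since $h^{2n}=1$. All the $y_r^{(i)}$ have square zero, since $q_i$ is odd and
$n$ is even. Finally, the relations for $(j,i)$ follow from those for $(i,j)$, using
conjugation by $g$.

By \cite[Thm. B]{FG}, a finite dimensional pointed Hopf algebra with group $\dm$ is
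isomorphic to the bosonization of a Nichols algebra or to an algebra in Definition
\ref{def:dihedral}. We use this only for the last sentence of the next theorem.

\subsection{Cocycle deformations over $\dm$}
Invariance of a bilinear form $\eta$ on $V$ under $g$ means that
\[
\eta(y_1^{(i)},y_1^{(j)})=\eta(y_2^{(i)},y_2^{(j)})=:\alpha_{ij},\qquad
\eta(y_1^{(i)},y_2^{(j)})=\eta(y_2^{(i)},y_1^{(j)})=:\beta_{ij}.
\]
Invariance under $h$ then means that the pair $(\alpha,\beta)$ is admissible.

\begin{theorem}\label{thm:dihedral}
Let $V=M_I$ with $I\in\mathcal I$, or $V=M_{I,L}$ with $(I,L)\in\mathcal K$, and let
$A=\toba(V)\#\kk\dm$. For every $\dm$-invariant form $\eta$ on $V$, the map
$\sigma=e^{\teta}$ is a multiplicative $2$-cocycle. The Hopf algebra $A_\sigma$ is
isomorphic to $A_I(\lambda,\gamma)$, respectively to
$B_{I,L}(\lambda,\gamma,\theta,\mu)$, for the lifting datum
\[
\lambda_{ij}=\alpha_{ij}+\alpha_{ji},\qquad\gamma_{ij}=\beta_{ij}+\beta_{ji}.
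\]
Every lifting datum arises in this way. Hence every finite dimensional pointed Hopf
algebra over $\dm$ is a cocycle deformation of the bosonization of a Nichols algebra.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:minus} we have $U=V^*$, so Theorem \ref{thm:cocycle} applies. Let
$\mR$ be the set of left sides in \eqref{eq:dihedral}. Together with their conjugates
by $g$ they define $\bigwedge V$, so $A=(T(V)\#\kk\dm)/(\mR)$. Their degrees are
$h^{p_i+p_j}$ and $h^{p_i-p_j}$, and $\eta$ takes on them the values
$\alpha_{ij}+\alpha_{ji}$ and $\beta_{ij}+\beta_{ji}$. Lemma \ref{lem:presentation}
gives the isomorphism. For a prescribed lifting datum, take
$\alpha_{ij}=\lambda_{ij}/2$ and $\beta_{ij}=\gamma_{ij}/2$.
\end{proof}

\section{On liftings over symmetric groups}\label{sec:symmetric}

\subsection{Yetter-Drinfeld modules and pointed Hopf algebras over $\s_n$}
Now let $G=\s_n$ with $n\geq3$. Let $X$ be the class $\mO_2^n$ of transpositions or,
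for $n=4$, the class $\mO_4^4$ of $4$-cycles. Let $V$ have basis
$(x_\tau)_{\tau\in X}$, with $x_\tau$ of degree $\tau$ and
\[
g\cdot x_\tau=\sg(g)\,x_{g\tau g^{-1}}\qquad(g\in\s_n).
\]
Fix $\Lambda,\Gamma\in\kk$. Let $\mR$ consist of the elements $r$ listed for $X$ in the
following table, the second row being omitted when $n=3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c}
X& r & g_r & \kappa_r\\ \hline
 & x_{(12)}^2 & 1 & 0\\
\mO_2^n & x_{(12)}x_{(34)}+x_{(34)}x_{(12)} & (12)(34) & \Lambda\\
 & x_{(12)}x_{(23)}+x_{(23)}x_{(13)}+x_{(13)}x_{(12)} & (12)(23) & \Gamma\\ \hline
 & x_{(1234)}x_{(1432)}+x_{(1432)}x_{(1234)} & 1 & 0\\
\mO_4^4 & x_{(1234)}^2 & (13)(24) & \Lambda\\
 & x_{(1234)}x_{(1243)}+x_{(1243)}x_{(1423)}+x_{(1423)}x_{(1234)} & (12)(13) & \Gamma
\end{array}
\]
The map $-c$ permutes the monomials of each $r$ cyclically. Hence $r+c(r)=0$, which
gives $\Delta(r)=r\ot1+g_r\ot r$, and
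\[
A=(T(V)\#\kk\s_n)/(\mR)
\]
is a graded Hopf algebra. This is the presentation of $\toba(X,-1)\#\kk\s_n$ used in
\cite{GaM}. It is known that $A=\toba(V)\#\kk\s_n$ for $X=\mO_2^n$ with $n\leq5$ and
for $X=\mO_4^4$; see \cite{MS}, \cite{AG} and \cite[Prop. 2.5]{GG}.

\begin{definition}
The quotient of $T(V)\#\kk\s_n$ by the relations $r=\kappa_r(1-g_r)$, $r\in\mR$, is
called $\mH(\mQ_n^{-1}[(\Lambda,\Gamma)])$ if $X=\mO_2^n$, and
$\mH(\mD[(\Lambda,\Gamma)])$ if $X=\mO_4^4$. For $n=3$ the parameter $\Lambda$ does not
occur and is written as $0$.
\end{definition}

By \cite{AHS}, the finite dimensional pointed Hopf algebras with group $\s_3$ are, up
to isomorphism, $\kk\s_3$, $\toba(\mO_2^3,-1)\#\kk\s_3$ and $\mH(\mQ_3^{-1}[(0,1)])$.
Again this is used only for the last sentence of the theorem.

\subsection{Cocycle deformations over $\s_n$}

\begin{theorem}\label{thm:symmetric}
Let $\lambda\in\kk$ and put $\eta(x_\tau,x_\mu)=\lambda/3$ for all $\tau,\mu\in X$.
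Then $\sigma=e^{\teta}$ is a multiplicative $2$-cocycle on $A$, and it equals
$\eps\ot\eps+\teta$. There are isomorphisms of Hopf algebras
\begin{enumerate}
\item[$(i)$] $A_\sigma\simeq\mH(\mQ_3^{-1}[(0,\lambda)])$ for $X=\mO_2^3$;
\item[$(ii)$] $A_\sigma\simeq\mH(\mQ_n^{-1}[(2\lambda,3\lambda)])$ for $X=\mO_2^n$,
$n\geq4$;
\item[$(iii)$] $A_\sigma\simeq\mH(\mD[(\lambda,3\lambda)])$ for $X=\mO_4^4$.
\end{enumerate}
Hence every finite dimensional pointed Hopf algebra over $\s_3$ is a cocycle
deformation of the bosonization of a Nichols algebra.
\end{theorem}

\begin{proof}
Define $d\in V^*$ by $d(x_\tau)=1$ for all $\tau$, so that $d(g\cdot y)=\sg(g)d(y)$.
Then $\eta=\frac{\lambda}{3}\,d\ot d$ is invariant, and $d$ is odd because $X$
consists of odd permutations. So Theorem \ref{thm:cocycle} applies. By Lemma
\ref{lem:anticommute}, $\teta\ot\eps=\frac\lambda3\,d_1*d_2$ has square zero, whence
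$\sigma=\eps\ot\eps+\teta$.

For $r\in\mR$, the scalar $\eta(r)$ is $\lambda/3$ times the number of monomials of
$r$, and it plays no role when $g_r=1$. Lemma \ref{lem:presentation} therefore
identifies $A_\sigma$ with $\mH(\mQ_3^{-1}[(0,\lambda)])$,
$\mH(\mQ_n^{-1}[(2\lambda/3,\lambda)])$ and $\mH(\mD[(\lambda/3,\lambda)])$ in the three
cases. In the last two, passing to the generators $\sqrt3\,x_\tau$ multiplies both
parameters by $3$.
\end{proof}

\begin{remark}\label{rmk:six}
In \cite{GaM} the quadratic presentation of $\toba(\mO_2^n,-1)$ is used for all $n$,
and Theorem \ref{thm:symmetric} proves the statement made there, for all $n$, for the
algebra so presented. According to the recent preprint \cite{Z}, combined with the
twist equivalence of \cite{V,CM}, the Nichols algebra itself is not quadratic for
$n\geq6$.

Theorem \ref{thm:cocycle} still shows that $e^{\teta}$ is a cocycle on
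$A'=\toba(V)\#\kk\s_n$, and $A'_\sigma$ is a quotient of $A_\sigma$. However, $(ii)$
can hold for $A'$ only if $A=A'$. Indeed, it would make $A$ and $A'$ isomorphic as
coalgebras. The $k$-th term of the coradical filtration of $A'$ is
$\bigoplus_{i\leq k}A'_i$, while that of $A$ contains $\bigoplus_{i\leq k}A_i$.
Comparing dimensions, the graded surjection $A\to A'$ would be bijective.
\end{remark}

\end{document}
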